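\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\title[A short proof of $s$-stability]{A short proof of $s$-stability for
minimizing $W^{s,n/s}$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazowiecka and Schikorra proved that the least $W^{s,n/s}$-energy of a class in
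$\pi_n(\Sp^\ell)$ is continuous in $s$, and that generators which admit
minimizers can be kept fixed under small changes of $s$. We derive both results
from an elementary lemma that cuts a map in two along an annulus of small
energy. The proof uses no Euler--Lagrange equation, no regularity theory, and no
earlier existence theorem. The original formulation of the second result can
fail at isolated energy thresholds, and we determine exactly when it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n,\ell\ge1$, $s\in(0,1)$, and $p=\frac ns$. This note concerns the
conformally invariant energy
\[
 \E_s(u)\coloneqq[u]_{W^{s,p}}^p
 =\int_{\Sp^n}\int_{\Sp^n}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dif x\dif y .
\]
After Brezis--Nirenberg \cite{BN95}, every $u\in W^{s,\frac ns}(\Sp^n,\Sp^\ell)$
has a homotopy class $[u]\in\pi_n(\Sp^\ell)$. The least energy and the least
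seminorm of a class $\alpha$ are
\[
 \#_s\alpha\coloneqq\inf\{\E_s(u)\colon [u]=\alpha\},
 \qquad \|\alpha\|_s\coloneqq(\#_s\alpha)^{\frac sn}.
\]
A minimizing sequence may concentrate and change its class in the limit, so the
direct method does not show that $\#_s\alpha$ is attained. For $\Lambda>0$ put
\[
 X_s(\Lambda)\coloneqq\{\alpha\in\pi_n(\Sp^\ell)\colon
 \#_s\alpha\text{ is attained and }\|\alpha\|_s\le\Lambda\}.
\]

Mazowiecka--Schikorra \cite{MS23} extended the theory of Sacks--Uhlenbeck
\cite{SaU81} to this setting and showed that the attained classes generate
$\pi_n(\Sp^\ell)$; see also \cite{KM25}. In \cite[Theorems 1.2 and 1.3]{MS25}
they described what happens when $s$ moves.\footnote{All references to
\cite{MS25} are to the arXiv version.} We give a short proof of these two
theorems. The first is the stability of generators.

\begin{theorem}\label{th:gen}
Let $\Lambda>0$ and $t\in(0,1)$. There are $\delta>0$ and a finite set
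$G\subset X_t(\Lambda)$ with the following properties.
\begin{enumerate}
\item If $|s-t|<\delta$, then $\#_s\beta$ is attained for all $\beta\in G$, and
$X_s(\Lambda)\subset\spn G$.
\item If $\Lambda$ is not one of the numbers $\|\alpha\|_t$,
$\alpha\in\pi_n(\Sp^\ell)$, then
\begin{equation}\label{eq:stable}
 X_s(\Lambda)\subset\spn\bigcap_{|\sigma-t|<\delta}X_\sigma(\Lambda)
 \qquad\text{whenever }|s-t|<\delta .
\end{equation}
\end{enumerate}
\end{theorem}

Part (2) excludes only finitely many $\Lambda$ in each bounded interval, by
Corollary~\ref{co:exist}. In \cite[Theorem 1.2]{MS25}, \eqref{eq:stable} is
stated for every $\Lambda$, but some restriction is necessary. Indeed, take
$n=\ell=1$, $t=\frac12$, and $\Lambda=2\pi$. In degree $d$ one has
$\#_{1/2}d=4\pi^2|d|$, see \cite[Theorems 12.9 and 12.10]{BM21}, so the identity
map shows that $1\in X_{1/2}(2\pi)$. For $s>\frac12$, the bound
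$|u(x)-u(y)|\le2$ gives $\E_s(u)\ge2^{\frac1s-2}\E_{1/2}(u)$, and hence
\[
 \|d\|_s\ge2\pi^{2s}>2\pi\qquad\text{for all }d\ne0 .
\]
The intersection in \eqref{eq:stable} is therefore $\{0\}$ for every $\delta$,
and \eqref{eq:stable} fails at $s=\frac12$. Theorem~\ref{th:precise} gives a
necessary and sufficient condition for \eqref{eq:stable}, so the original
statement is proved here whenever it is true. It also gives a version with
$\delta$ uniform in $t$.

The second theorem is the continuity of the least energy.

\begin{theorem}\label{th:cont}
For every $\alpha\in\pi_n(\Sp^\ell)$, the function $s\mapsto\#_s\alpha$ is
continuous on $(0,1)$.
\end{theorem}

Theorem~\ref{th:cont} has since been used in \cite{MMS26a}. For maps between
circles and $\frac14<s<1$, the numbers $\#_sd$ are now known explicitly
\cite{MMS26b}. In general, the only earlier proof we know is that of
\cite{MS25}. It bounds minimizers uniformly in $W^{s',n/s'}$ for some $s'>s$,
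by means of commutator estimates for the Euler--Lagrange system and a nonlocal
form of Iwaniec's stability theorem. It also needs the existence theory of
\cite{MS23}, which has its own regularity theory, and a finiteness theorem for
homotopy classes \cite{VS20}.

Here is our argument in outline. We work with arbitrary sequences of smooth maps
of bounded energy, and we let $s$ vary along the sequence. After a rescaling,
either the homotopy class passes to the limit, or a fixed amount of energy lies
on each side of an annulus which itself carries almost none. In the second case
we cut the maps along this annulus (Lemma~\ref{la:cut}) and apply induction to
the two halves. The result, Theorem~\ref{th:dec}, yields at once finiteness,
existence of minimizers, and lower semicontinuity in $s$. Apart from basic
measure theory and topology, the proof quotes three standard facts: the density
of smooth maps, the compact Sobolev embedding, and the Brezis--Lieb lemma.

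The scheme is the concentration--compactness method of Lions \cite{L85}.
Duzaar--Kuwert \cite{DK98} decomposed minimizing sequences for local conformally
invariant energies, and it is suggested at the end of \cite[Section 3]{MS25}
that their method should give the energy identity for fixed $s$. Related
decompositions in fractional spaces are due to Mironescu \cite{M15}, for
circle-valued maps, and to Van Schaftingen \cite{VS20}. Averaging over balls of
variable radius is a device of Schoen--Uhlenbeck \cite{ScU82}, see also
\cite{BPVS15}. What we add is a short cutting argument that is uniform in $s$,
and the observation that this uniformity replaces the regularity theory.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The proof extends to closed simply connected targets, see
Remark~\ref{re:targets}. General targets were left open in
\cite[Remark 1.7]{MS25}.
\item Since we argue by compactness, we obtain no explicit value of $\delta$.
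Nor do we recover the regularity estimate \cite[Theorem 4.1]{MS25}, which is of
independent interest.
\end{enumerate}
\end{remark}

\subsection*{Notation}
The subgroup generated by $G$ is $\spn G$, and the empty sum is $0$. We fix an
arbitrary interval $J=[s_0,s_1]\subset(0,1)$ and take $s\in J$. Constants $C$
depend only on $n$ and $J$. We write $\Pi\xi=\xi/|\xi|$, and $[f]=[\Pi f]$ for
continuous $f\colon\Sp^n\to\R^{\ell+1}\setminus\{0\}$. Free and based homotopy
classes of maps into a sphere coincide, so base points play no role.

\section{Preliminary results}

We identify $\Sp^n$ with $\R^n\cup\{\infty\}$ by stereographic projection. The
measure $\dif\mu=|x-y|^{-2n}\dif x\dif y$ has the same form in both models, and
it is invariant under translations and dilations of $\R^n$. Set
\[
 \E_s(u;A,B)\coloneqq\int_{A\times B}|u(x)-u(y)|^p\dif\mu,
 \qquad \E_s(u;A)\coloneqq\E_s(u;A,A).
\]
For maps into $\Sp^\ell$ we have
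\begin{equation}\label{eq:mono}
 |u(x)-u(y)|^{\frac ns}\le2^{\frac ns-\frac n{s'}}|u(x)-u(y)|^{\frac n{s'}}
 \qquad\text{if }s\le s'.
\end{equation}
The identity $|\xi-\zeta|^2=(|\xi|-|\zeta|)^2+|\xi||\zeta||\Pi\xi-\Pi\zeta|^2$
shows that
\begin{equation}\label{eq:proj}
 \E_s(\Pi f)\le(\inf|f|)^{-p}\,\E_s(f).
\end{equation}

\subsection{Averages and homotopy classes}
Let $u\in W^{s,\frac ns}(\Sp^n,\Sp^\ell)$, and let $D$ be a ball in $\R^n$ or a
cap in $\Sp^n$, with the corresponding distance and measure. Since $|u|=1$ and
$(\diam D)^n\le C|D|$, Jensen's inequality gives
\begin{equation}\label{eq:osc}
 \Big(1-\Big|\fint_Du\Big|\Big)^p
 \le\fint_D\fint_D|u(x)-u(y)|^p\dif x\dif y\le C\,\E_s(u;D).
\end{equation}
For $0<r\le2$, let $M_ru(x)$ be the mean of $u$ over the cap
$\{y\in\Sp^n\colon|x-y|\le r\}$. It is jointly continuous in $(x,r)$. By
\eqref{eq:osc} and the absolute continuity of the integral, $M_ru$ has no zeros
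when $r$ is small. The class $[u]$ is by definition the common value of $[M_ru]$
for all small $r$.

Every such $u$ is a $W^{s,\frac ns}$-limit of smooth maps $\Sp^n\to\Sp^\ell$ of
class $[u]$, see \cite{BN95} and \cite[Section 2]{MS23}. Thus $\#_s\alpha$ is
also the infimum of $\E_s$ over the smooth maps in $\alpha$.

\begin{lemma}\label{la:small}
There is $\eta=\eta(n,J)>0$ with the following property. If
$u\in W^{s,\frac ns}(\Sp^n,\Sp^\ell)$ and $\E_s(u;D)\le\eta$ for all caps $D$ of
radius $\rho$, then $[u]=[M_\rho u]$. In particular, $[u]\neq0$ implies
$\E_s(u)>\eta$.
\end{lemma}

\begin{proof}
For small $\eta$, \eqref{eq:osc} gives $|M_ru|\ge\frac12$ for all $r\le\rho$.
Hence $[M_ru]$ does not depend on $r\in(0,\rho]$. For the last claim, note that
$M_2u$ is constant.
\end{proof}

\subsection{Sums of classes}
We use the following description of the group law both to glue and to cut.

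\begin{lemma}\label{la:sum}
Let $a\in\Sp^\ell$, let $B\subset\R^n$ be a ball, and let
$f,g\colon\Sp^n\to\R^{\ell+1}$ be continuous with $|f|,|g|>\frac34$. Suppose that
$|f-a|\le\frac14$ outside $B$ and $|g-a|\le\frac14$ in $B$. Then
$|f+g-a|>\frac12$ and $[f+g-a]=[f]+[g]$.
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. Define $f'$ and $g'$ by moving each
value $\xi$ of $f$ and $g$ towards $a$ by the distance
$\min\{\frac14,|\xi-a|\}$. Then $f'=a$ outside $B$ and $g'=a$ in $B$. The map
$f'+g'-a$ equals $f'$ in $B$ and $g'$ outside $B$, so it represents $[f']+[g']$.
The linear homotopies from $f$, $g$, $f+g-a$ to $f'$, $g'$, $f'+g'-a$ move values
by at most $\frac14$, $\frac14$, $\frac12$, respectively, so they avoid the
origin.
\end{proof}

The next inequality is known, see \cite[Theorem 1.2]{VS20}. We include a proof.

\begin{proposition}\label{pr:sub}
For all $\alpha,\beta\in\pi_n(\Sp^\ell)$ we have
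$\#_s(\alpha+\beta)\le\#_s\alpha+\#_s\beta$.
\end{proposition}

\begin{proof}
Let $u\in\alpha$ and $v\in\beta$ be continuous and of finite energy. After
composing $v$ with a rotation of $\Sp^\ell$, we have $u(\infty)=v(0)\eqqcolon a$.
Put
\[
 f_k(x)\coloneqq u(k^2x)+v(x)-a .
\]
As $k\to\infty$, the suprema of $|u(k^2x)-a|$ over $|x|\ge\frac1k$ and of
$|v(x)-a|$ over $|x|\le\frac1k$ tend to zero. So $|f_k|\to1$ uniformly, and
$[f_k]=\alpha+\beta$ for large $k$ by Lemma~\ref{la:sum}.

The Brezis--Lieb lemma \cite{BL83} states that
$\|U_k+V\|_p^p-\|U_k\|_p^p\to\|V\|_p^p$ if $V\in L^p(\mu)$ and $U_k$ is bounded
in $L^p(\mu)$ and tends to zero almost everywhere. We apply it to
$U_k=|u(k^2x)-u(k^2y)|$ and $V=|v(x)-v(y)|$. Since $\|U_k\|_p^p=\E_s(u)$,
\[
 \E_s(f_k)\le\|U_k+V\|_p^p\longrightarrow\E_s(u)+\E_s(v).
\]
Now \eqref{eq:proj} gives $\#_s(\alpha+\beta)\le\E_s(u)+\E_s(v)$, and we take the
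infimum over $u$ and $v$.
\end{proof}

\section{Decomposition of maps and existence of minimizers}

\subsection{Cutting along an annulus}
Let $A\coloneqq\{x\in\R^n\colon1<|x|<4\}$. The hypothesis of the next lemma
controls the interaction of $A$ with all of $\R^n$. It therefore forces $u$ to be
close to a single constant in a weighted $L^p$-norm on the whole space, and this
makes a fixed cutoff function cheap.

\begin{lemma}\label{la:cut}
There is $\eps_0=\eps_0(n,J)>0$ with the following property. Let
$u\in W^{s,\frac ns}(\Sp^n,\Sp^\ell)$ be continuous, and suppose that
$\E_s(u;A,\R^n)\le\eps^p$ with $0<\eps\le\eps_0$. Then there are continuous maps
$v,w\colon\Sp^n\to\Sp^\ell$ such that
\[
 v=u\ \text{ on }\{|x|\le1\},\qquad w=u\ \text{ on }\{|x|\ge4\},
 \qquad[u]=[v]+[w],
\]
and
\begin{equation}\label{eq:cut}
 \big(\E_s(v)+\E_s(w)\big)^{\frac1p}\le(1+C\eps)\,\E_s(u)^{\frac1p}+C\eps .
\end{equation}
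\end{lemma}

\begin{proof}
For $x\in A$ we have $|x-y|\le4(1+|y|)$. Hence there is $x_0\in A$ such that
$a\coloneqq u(x_0)$ satisfies
\begin{equation}\label{eq:a}
 \int_{\R^n}\frac{|u(y)-a|^p}{(1+|y|)^{2n}}\dif y\le C\eps^p .
\end{equation}

\emph{Step 1: averaging inside $A$.}
Put $h(x)\coloneqq\frac12\dist(x,\R^n\setminus A)$ and
\[
 \tilde u(x)\coloneqq\fint_{B(0,1)}u(\phi_z(x))\dif z,
 \qquad\text{where }\phi_z(x)\coloneqq x+h(x)z .
\]
For $|z|<1$, the map $\phi_z$ is the identity outside $A$, sends $A$ into $A$,
and satisfies $\frac12|x-y|\le|\phi_z(x)-\phi_z(y)|\le\frac32|x-y|$. A change of
variables gives
\[
 \E_s(u\circ\phi_z)\le\E_s(u;\R^n\setminus A)+2\,\E_s(u\circ\phi_z;A,\R^n)
 \le\E_s(u)+C\eps^p ,
\]
and shows that \eqref{eq:a} holds for $u\circ\phi_z$ with a larger $C$. By
Jensen's inequality in $z$,
\begin{equation}\label{eq:int}
 \E_s(\tilde u)\le\E_s(u)+C\eps^p,\qquad
 \int_{\R^n}\frac{|\tilde u(y)-a|^p}{(1+|y|)^{2n}}\dif y\le C\eps^p .
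\end{equation}
Outside $A$ we have $\tilde u=u$. For $x\in A$, the value $\tilde u(x)$ is the
mean of $u$ over the ball $B(x,h(x))\subset A$, whose radius is at least
$\frac12$ if $2\le|x|\le3$. So \eqref{eq:osc} and \eqref{eq:a} give,
respectively,
\begin{equation}\label{eq:unif}
 |\tilde u|\ge1-C\eps\ \text{ on }\Sp^n,\qquad
 |\tilde u-a|\le C\eps\ \text{ on }\{2\le|x|\le3\}.
\end{equation}
The first bound remains true when $h$ is replaced by $\tau h$, $0\le\tau\le1$.
For small $\eps_0$ this gives a homotopy without zeros from $u$ to $\tilde u$, so
$[\tilde u]=[u]$.

\emph{Step 2: cutting off.}
Let $\chi(x)\coloneqq\min\{1,(3-|x|)_+\}$ and
\[
 f\coloneqq a+\chi\,(\tilde u-a),\qquad g\coloneqq a+(1-\chi)(\tilde u-a).
\]
By \eqref{eq:unif} we have $|f|,|g|\ge1-C\eps$ everywhere, and $|f-a|\le C\eps$
outside $B(0,2)$. Also $g=a$ in $B(0,2)$, and $f+g-a=\tilde u$. For small
$\eps_0$, Lemma~\ref{la:sum} shows that $v\coloneqq\Pi f$ and $w\coloneqq\Pi g$
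satisfy $[v]+[w]=[u]$. They agree with $u$ on the required sets.

To estimate the energies, write
\[
 f(x)-f(y)=\chi(x)\big(\tilde u(x)-\tilde u(y)\big)
 +\big(\chi(x)-\chi(y)\big)\big(\tilde u(y)-a\big),
\]
and likewise for $g$, with $1-\chi$ in place of $\chi$. It follows that
\begin{equation}\label{eq:point}
 |f(x)-f(y)|+|g(x)-g(y)|
 \le|\tilde u(x)-\tilde u(y)|+2|\chi(x)-\chi(y)|\,|\tilde u(y)-a| .
\end{equation}
Moreover,
\begin{equation}\label{eq:chi}
 \int_{\R^n}\frac{|\chi(x)-\chi(y)|^p}{|x-y|^{2n}}\dif x
 \le\frac{C}{(1+|y|)^{2n}} .
\end{equation}
For $|y|\le6$ this holds because $|\chi(x)-\chi(y)|\le\min\{1,|x-y|\}$ and
$p\ge n/s_1>n$. For $|y|>6$ only the points $|x|<3$ contribute, and for them
$|x-y|\ge|y|/2$.

We take the $L^p(\mu)$-norm of \eqref{eq:point}. On the left we use
$b^p+c^p\le(b+c)^p$ for $b,c\ge0$. On the right we use Minkowski's inequality,
\eqref{eq:chi}, and \eqref{eq:int}. The result is
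\[
 \big(\E_s(f)+\E_s(g)\big)^{\frac1p}\le\E_s(u)^{\frac1p}+C\eps .
\]
Since $|f|,|g|\ge1-C\eps$, \eqref{eq:cut} follows from \eqref{eq:proj}.
\end{proof}

\subsection{Compactness with a varying exponent}

\begin{theorem}\label{th:dec}
Let $s_k\to t$ in $J$, and let $\alpha_k\in\pi_n(\Sp^\ell)$ satisfy
$\limsup_k\#_{s_k}\alpha_k\le L<\infty$. Then there are $N\ge0$ and maps
$\omega_1,\dots,\omega_N\in W^{t,\frac nt}(\Sp^n,\Sp^\ell)$ such that
\[
 \sum_{i=1}^N\E_t(\omega_i)\le L
 \qquad\text{and}\qquad
 \alpha_k=\sum_{i=1}^N[\omega_i]\quad\text{for infinitely many }k .
\]
\end{theorem}

\begin{proof}
Let $\eta$ be as in Lemma~\ref{la:small}. We prove the statement for $L<m\eta$ by
induction on $m$, the case $m=0$ being empty. We may pass to subsequences freely.
If $\alpha_k=0$ infinitely often, take $N=0$. Otherwise we may choose smooth maps
$u_k\in\alpha_k$ with
\[
 \E_{s_k}(u_k)>\eta,\qquad\limsup_{k\to\infty}\E_{s_k}(u_k)\le L .
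\]
For fixed $k$, the function $Q(r)=\sup_{x\in\R^n}\E_{s_k}(u_k;B(x,r))$ exceeds
$\eta$ for large $r$. It tends to zero as $r\to0$, by the absolute continuity of
the integral. So $Q(r/2)\le\eta<Q(r)$ for some $r$. After a translation and a
dilation of each $u_k$, we have
\begin{equation}\label{eq:norm}
 \E_{s_k}(u_k;B(0,1))>\eta,\qquad
 \E_{s_k}\big(u_k;B(x,\tfrac12)\big)\le\eta\quad\text{for all }x\in\R^n .
\end{equation}

\emph{Case 1: there is $R$ such that $\E_{s_k}(u_k;\{|x|>R\})\le\eta$ along a
subsequence.}
The balls $B(x,\frac12)$ and the set $\{|x|>R\}\cup\{\infty\}$ form an open cover
of $\Sp^n$ which does not depend on $k$. By the Lebesgue number lemma there is
$\rho>0$ such that $\E_{s_k}(u_k;D)\le\eta$ for all $k$ and all caps $D$ of
radius $\rho$.

By \eqref{eq:mono}, the sequence $(u_k)$ is bounded in $W^{s_0,n/s_0}(\Sp^n)$,
which embeds compactly into $L^1(\Sp^n)$; see \cite[Theorem 7.1]{DPV12}. So we
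may assume that $u_k\to\omega$ in $L^1$ and almost everywhere. Then $|\omega|=1$,
and Fatou's lemma gives $\E_t(\omega)\le L$ and $\E_t(\omega;D)\le\eta$ for the
same caps $D$. Since $M_\rho u_k\to M_\rho\omega$ uniformly,
Lemma~\ref{la:small} yields
\[
 \alpha_k=[M_\rho u_k]=[M_\rho\omega]=[\omega]\qquad\text{for large }k .
\]
The statement holds with $N=1$.

\emph{Case 2: there is no such $R$.}
After passing to a subsequence and relabeling,
\begin{equation}\label{eq:far}
 \E_{s_k}(u_k;\{|x|>4^k\})>\eta .
\end{equation}
The annuli $4^jA$, $0\le j<k$, are disjoint. So for some $j=j(k)$,
\[
 \E_{s_k}(u_k;4^jA,\R^n)\le\tfrac1k\,\E_{s_k}(u_k)\longrightarrow0 .
\]
For large $k$ we apply Lemma~\ref{la:cut} to $u_k(4^j\,\cdot\,)$, and obtain maps
$v_k$, $w_k$ with
\[
 \alpha_k=[v_k]+[w_k],\qquad
 \limsup_{k\to\infty}\big(\E_{s_k}(v_k)+\E_{s_k}(w_k)\big)\le L .
\]
Up to the dilation, $v_k$ agrees with $u_k$ on $B(0,1)$, and $w_k$ agrees with
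$u_k$ on $\{|x|>4^k\}$. By \eqref{eq:norm} and \eqref{eq:far}, both energies
exceed $\eta$. Along a subsequence they converge to numbers $L',L''\ge\eta$ with
$L'+L''\le L$, so $L',L''<(m-1)\eta$. We apply the induction hypothesis to
$[v_k]$ with the bound $L'$, and then, along the resulting subsequence, to
$[w_k]$ with the bound $L''$. The two families of maps together have the required
properties.
\end{proof}

\subsection{Minimizers and energy identity}
Call a class $\alpha\ne0$ \emph{$s$-irreducible} if it satisfies the strict
subadditivity condition
\[
 \#_s\alpha<\#_s\gamma+\#_s(\alpha-\gamma)
 \qquad\text{for all }\gamma\notin\{0,\alpha\}.
\]
Theorem~\ref{th:dec} gives the following versions of the finiteness theorem of
\cite{VS20}, the existence theorem of \cite{MS23}, and the energy identity
\cite[Theorem 3.2]{MS25}.

\begin{corollary}\label{co:exist}
\leavevmode
\begin{enumerate}
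\item For each $L<\infty$, only finitely many classes $\alpha$ satisfy
$\#_s\alpha\le L$ for some $s\in J$.
\item If $\alpha$ is $s$-irreducible, then $\#_s\alpha$ is attained.
\item Every $\alpha$ is a finite sum of $s$-irreducible classes $\beta_i$ with
$\#_s\alpha=\sum_i\#_s\beta_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{th:dec} and the compactness of $J$, every sequence of such
classes has a constant subsequence.

(2) Apply Theorem~\ref{th:dec} with $s_k=s$, $\alpha_k=\alpha$, and
$L=\#_s\alpha$. One of the resulting classes, say $\gamma=[\omega_1]$, is not
zero. By Proposition~\ref{pr:sub},
\[
 \#_s\gamma+\#_s(\alpha-\gamma)\le\sum_{i=1}^N\E_s(\omega_i)\le\#_s\alpha .
\]
Irreducibility forces $\gamma=\alpha$, so $\omega_1$ is a minimizer in $\alpha$.

(3) Suppose that $\alpha$ is neither zero nor $s$-irreducible. By
Proposition~\ref{pr:sub}, $\#_s\alpha=\#_s\gamma+\#_s(\alpha-\gamma)$ for some
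$\gamma\notin\{0,\alpha\}$. By Lemma~\ref{la:small}, both terms are at most
$\#_s\alpha-\eta$. The claim follows by induction on
$\lfloor\#_s\alpha/\eta\rfloor$.
\end{proof}

\section{Dependence on \texorpdfstring{$s$}{s}}

Given $t\in(0,1)$, we choose $J$ so that $t$ lies in its interior.

\subsection{Continuity of the least energy: Proof of
\texorpdfstring{Theorem~\ref{th:cont}}{Theorem 1.2}}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
If $u$ is smooth, then $\E_{s_1}(u)<\infty$, so $s\mapsto\E_s(u)$ is continuous
on $J$ by \eqref{eq:mono} and dominated convergence. As an infimum of such
functions, $s\mapsto\#_s\alpha$ is bounded and upper semicontinuous on $J$.

Now choose $s_k\to t$ with
$\#_{s_k}\alpha\to L\coloneqq\liminf_{s\to t}\#_s\alpha$, and apply
Theorem~\ref{th:dec} with $\alpha_k=\alpha$. By Proposition~\ref{pr:sub},
\[
 \#_t\alpha\le\sum_{i=1}^N\#_t[\omega_i]\le\sum_{i=1}^N\E_t(\omega_i)\le L .
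 \qedhere
\]
\end{proof}

\subsection{Stable generators: Proof of
\texorpdfstring{Theorem~\ref{th:gen}}{Theorem 1.1}}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $G$ be the set of $t$-irreducible classes $\beta$ with
$\|\beta\|_t\le\Lambda$. By Corollary~\ref{co:exist}, $G$ is a finite subset of
$X_t(\Lambda)$, and $\spn G$ contains every $\alpha$ with
$\|\alpha\|_t\le\Lambda$.

The set $\bigcup_{s\in J}X_s(\Lambda)$ is finite by
Corollary~\ref{co:exist}(1). By Theorem~\ref{th:cont}, those of its elements with
$\|\alpha\|_t>\Lambda$ do not lie in $X_s(\Lambda)$ when $s$ is close to $t$.
Hence $X_s(\Lambda)\subset\spn G$ for such $s$.

Next, each $\beta\in G$ is $s$-irreducible for all $s$ close to $t$. Otherwise
there are $s_k\to t$ and $\gamma_k\notin\{0,\beta\}$ with
\[
 \#_{s_k}\gamma_k+\#_{s_k}(\beta-\gamma_k)\le\#_{s_k}\beta .
\]
The right-hand side is bounded, so by Corollary~\ref{co:exist}(1) we may assume
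that $\gamma_k=\gamma$ is constant. Theorem~\ref{th:cont} then gives
$\#_t\gamma+\#_t(\beta-\gamma)\le\#_t\beta$, a contradiction. With
Corollary~\ref{co:exist}(2), this proves (1).

Under the assumption of (2), $\|\beta\|_t<\Lambda$ for all $\beta\in G$. By
Theorem~\ref{th:cont} we can decrease $\delta$ so that
$G\subset X_\sigma(\Lambda)$ for $|\sigma-t|<\delta$. This gives
\eqref{eq:stable}.
\end{proof}

It remains to treat the exceptional thresholds, and the uniformity in $t$
considered in \cite[Theorem 5.2]{MS25}. The example in the introduction shows
that $\Lambda'=\Lambda$ cannot be allowed in part (2) below.

\begin{theorem}\label{th:precise}
Let $\Lambda>0$.
\begin{enumerate}
\item Let $t\in(0,1)$, and let $Z$ be the set of classes $\alpha$ such that
$\|\alpha\|_s\le\Lambda$ for all $s$ in some neighborhood of $t$. Then
\eqref{eq:stable} holds for some $\delta>0$ if and only if
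$X_t(\Lambda)\subset\spn Z$.
\item Let $\Lambda'>\Lambda$ and $0<t_0<t_1<1$. There is
$\delta=\delta(n,\ell,t_0,t_1,\Lambda,\Lambda')>0$ such that
\[
 X_s(\Lambda)\subset\spn\bigcap_{|\sigma-t|<\delta}X_\sigma(\Lambda')
 \qquad\text{whenever }t\in[t_0,t_1]\text{ and }|s-t|<\delta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y$ be the intersection in \eqref{eq:stable}. The condition is necessary
because $Y\subset Z$. For the converse, take $G$ from the previous proof, so that
$G\cap Z\subset Y$ for small $\delta$. By Corollary~\ref{co:exist}(3), a nonzero
class in $Z$ either belongs to $G$, or is a sum of $t$-irreducible classes
$\beta$ with $\|\beta\|_t<\Lambda$. Such $\beta$ lie in $G\cap Z$ by
Theorem~\ref{th:cont}. Hence $Z\subset\spn Y$, and for $|s-t|<\delta$,
\[
 X_s(\Lambda)\subset\spn G\subset\spn X_t(\Lambda)\subset\spn Z\subset\spn Y .
\]

(2) By Theorems~\ref{th:gen}(1) and \ref{th:cont}, each point of $[t_0,t_1]$ lies
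in an open interval $I\subset(0,1)$ for which there is a set $G$ with
$G\subset X_s(\Lambda')$ and $X_s(\Lambda)\subset\spn G$ for all $s\in I$. By
compactness there is $\delta>0$ such that every interval $(t-\delta,t+\delta)$
with $t\in[t_0,t_1]$ is contained in one of these.
\end{proof}

\begin{remark}\label{re:targets}
The target $\Sp^\ell$ can be replaced by a smooth, closed, simply connected
submanifold $\mathcal N$ of a Euclidean space. Let $\Pi$ be the nearest point
projection, defined at distance less than some $\kappa>0$ from $\mathcal N$. On
the points at distance at most $d<\kappa$ it is
$\frac{\kappa}{\kappa-d}$-Lipschitz \cite[Theorem 4.8(8)]{F59}, which replaces
\eqref{eq:proj}. Lower bounds $|\xi|\ge1-c$ become
$\dist(\xi,\mathcal N)\le c\kappa$, the distance $\frac14$ in Lemma~\ref{la:sum}
becomes $\frac\kappa4$, and the base $2$ in \eqref{eq:mono} becomes
$\diam\mathcal N$. Constants now depend on $\mathcal N$.

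Symmetry of the target was used only to arrange $u(\infty)=v(0)$ in
Proposition~\ref{pr:sub}. Instead, take a smooth path $c\colon[0,1]\to\mathcal N$
from $u(\infty)$ to $v(0)$. Points have zero $W^{s,n/s}$-capacity, so there are
continuous $\psi\colon\Sp^n\to[0,1]$ with $\psi(0)=0$, $\psi(\infty)=1$, and
arbitrarily small energy. Glue $u$ to the null-homotopic map $c\circ\psi$ as in
that proof. This gives a continuous map in $\alpha$ with the value $v(0)$ at
$\infty$, at an arbitrarily small cost in energy. The remaining arguments are
unchanged.
\end{remark}

\end{document}
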